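\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\d}{\mathrm d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[A sharp barrier test for the stochastic Allen--Cahn equation]{A sharp barrier test for the Allen--Cahn equation with singular potential and jump-diffusion noise}
\author{Claude}
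\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Allen--Cahn equation with a singular convex potential, driven by a Wiener process and a compensated Poisson random measure. Di Primio, Fritz, Scarpa and Zanella proved well-posedness when both noises vanish at the potential barriers at a rate tied to the second derivative of the potential. We replace these conditions by one integral test, which weighs the potential against the noise acting at each barrier. The test yields a unique solution without reflection, for non-smooth potentials, in every dimension, and without a finite-energy condition on the initial datum. For spatially homogeneous coefficients and Neumann conditions it is also necessary. For local, order-preserving coefficients we further prove exponential mixing for every value of the diffusion coefficient, under a positivity condition on either the Wiener noise or the jumps.
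\end{abstract}
\maketitle

\section{Introduction}
Phase-field models of biological damage describe a tissue by an order parameter $u$ lying between a healthy phase $u=0$ and a fully damaged phase $u=L$. A singular potential keeps $u$ in this range, while small fluctuations and isolated hits, such as radiation tracks, perturb it. Di Primio, Fritz, Scarpa and Zanella \cite{DFSZ} proposed the model
\begin{equation}\label{eq:main}
\d u-\eps\Delta u\,\d t+\partial\Psi(u)\,\d t+F(u)\,\d t\ni G(u)\,\d W+\int_ZJ(u^-,z)\,\bar\mu(\d t,\d z),\qquad u(0)=u_0,
\end{equation}
in a bounded domain $\OO$, with homogeneous Dirichlet or Neumann conditions. Here $\Psi$ is convex, with barriers at $0$ and $L\in(0,\infty]$, and $F$ is Lipschitz. The reference example is the Flory--Huggins entropy
\begin{equation}\label{eq:FH}
\Psi(r)=\vartheta\big(r\log r+(1-r)\log(1-r)+\log2\big),\qquad r\in[0,1],\quad\vartheta>0.
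\end{equation}

Noise acting at a barrier pushes $u$ out of $[0,L]$. If the potential is too weak to push it back, a reflection measure has to be added to the equation. The usual remedy is to switch the noise off at the barriers, as in \cite{BBBLV,Bertacco,SZ1} for Wiener noise. The well-posedness theorem of \cite{DFSZ} extends this to jumps. It assumes that $\Psi$ is $C^2$ with convex second derivative, that $\Psi''|G|^2$ and $\Psi''|J|^2$ are controlled by the energy, that a jump covers at most a fixed fraction of the distance to a barrier, and that $u_0$ has finite energy. In particular, a fully healthy region cannot be hit.

The first main result removes all these assumptions. To a barrier $b$ we attach a function $\Lambda_b(s)$, which measures the noise at $b$ on the scale $s$. Theorem~\ref{thm:wp} shows that \eqref{eq:main} is well posed as soon as
\begin{equation}\label{eq:introtest}
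\int_{\text{near }b}\frac{|r-b|}{\Lambda_b(|r-b|)}\,\Psi''(\d r)=\infty
\end{equation}
at each finite barrier, with a suitable reading when $\Psi'$ is bounded. Theorem~\ref{thm:sharp} shows that the test is exact: for homogeneous coefficients and Neumann conditions, its failure leaves no solution even for some constant data in $(0,L)$. Thus additive Wiener noise is admissible precisely when $\Psi(b)=\infty$, and \eqref{eq:FH} withstands one-sided $\alpha$-stable hits precisely when $\alpha\le1$. For \eqref{eq:FH} we also obtain exponential integrability of $\Psi'(u)$ (Theorem~\ref{thm:FH}). The main step is an estimate of the force near a barrier in terms of the time spent there. We average it over the levels of $\Psi'$.

The second main result concerns the long-time behavior. In \cite{DFSZ} the invariant measure is shown to be unique for Dirichlet conditions and large $\eps$. Theorem~\ref{thm:mix} gives exponential mixing for every $\eps>0$. It suffices that one Brownian motion has a positive profile or, in the Neumann case, that there are positive jumps of finite intensity. This covers both models simulated in \cite{DFSZ}.

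We finally discuss related work. Monotone drifts defined on the whole real line are treated in \cite{MS1,MS2}, and obstacle problems with a reflection measure in \cite{STVZ}. For a scalar equation with additive Brownian noise, the dichotomy between $\Psi(0)=\infty$ and $\Psi(0)<\infty$ is classical; see \cite[Section~4]{Lep}. Our test extends it to jumps and to partial differential equations. The ratio $s/\Lambda_b(s)$ is modelled on the scale function of a spectrally one-sided L\'evy process \cite[Chapter~VII]{Bertoin}. For white noise the threshold is different; see \cite{Goud} for the Cahn--Hilliard equation. Without jumps, uniqueness of the invariant measure for a singular potential and no strong dissipation was proved in \cite{SZ2}, in one dimension and with noise on all modes. For regular potentials and additive noise, exponential mixing was obtained in \cite{BS} with a single Brownian motion, and in \cite{LXZ} with localized noise in one dimension. From \cite{BS} we take the idea of exploiting the order. We combine it with asymptotic coupling \cite{Hairer,HM} and with the splitting argument of \cite{DF}.

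\medskip\noindent\textbf{Plan of the paper.} Section~\ref{sec:pre} contains the setting and the statements. Well-posedness is proved in Section~\ref{sec:wp}, sharpness and regularity in Section~\ref{sec:sharp}, and mixing in Section~\ref{sec:mix}. Appendix~\ref{app} proves the It\^o formula used throughout.

\section{Preliminaries and main results}\label{sec:pre}
\subsection{Notation}
We fix a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t),\P)$ satisfying the usual conditions. It carries a cylindrical $(\mathscr F_t)$-Wiener process $W$ on a Hilbert space $U$ with orthonormal basis $(e_k)_{k\ge1}$. It also carries an independent $(\mathscr F_t)$-Poisson random measure $\mu$ with $\sigma$-finite intensity $\nu$ on a Blackwell space $Z$. We put $\bar\mu=\mu-\d t\otimes\nu$.

Let $Q=(0,T)\times\OO$ and $H=L^2(\OO)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$. Let $V=H^1_0(\OO)$ in the Dirichlet case and $V=H^1(\OO)$ in the Neumann case, and let $\DD=C^\infty(\overline\OO)\cap V$. The operator $A=-\Delta:V\to V^*$ generates the semigroup $S_t=e^{-tA}$. Its first eigenvalue is $\lambda_1$, and $\rho>0$ is the first eigenfunction, with $\max\rho=1$. In the Neumann case $\rho\equiv1$, and in the Dirichlet case $\rho$ is comparable to the distance from $\partial\OO$. We write $L^1_\rho=L^1(\OO,\rho\,\d x)$. For a Hilbert--Schmidt operator $B\in\mathscr L^2(U,H)$ we set $|B|^2=\sum_k|Be_k|^2\in L^1(\OO)$. Finally,
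\[
\Gamma=\{v\in H:0\le v\le L\},\qquad\phi_s(j)=j^2\wedge s|j|,\qquad D_h(r,j)=h(r+j)-h(r)-h'(r)j .
\]
Since $\phi_s(2j)\le4\phi_s(j)$, we have
\begin{equation}\label{eq:phi}
\phi_s(j)\le4\phi_s(j')+4|j-j'|^2 .
\end{equation}

\subsection{Assumptions}
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $\OO\subset\R^d$, $d\ge1$, is a smooth bounded connected domain, and $\eps>0$.
\item $\Psi:\R\to[0,\infty]$ is convex and lower semicontinuous, and the interior of its domain is $(0,L)$, with $L\in(0,\infty]$. There is $v\in V$ with $\Psi(v)\in L^1(\OO)$. (This is automatic in the Neumann case.)
\item $F=F(x,r)$ is measurable and $\ell_F$-Lipschitz in $r$, and $F(\cdot,0)$ is bounded.
\item $G:\Gamma\to\mathscr L^2(U,H)$ and $J:\Gamma\times Z\to H$ are measurable, and $J(0,\cdot)\in L^2(\nu;H)$. For all $v,v'\in\Gamma$ and $z\in Z$ we have $v+J(v,z)\in\Gamma$ and
\[
\|G(v)-G(v')\|^2_{\mathscr L^2(U,H)}+\int_Z\|J(v,z)-J(v',z)\|^2\,\nu(\d z)\le\ell_N\|v-v'\|^2 .
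\]
\end{enumerate}
We subtract a supporting line from $\Psi$ and add its slope to $F$. We may thus assume that $\Psi(c)=0$ for some $c\in(0,L)$. Put $\beta=\partial\Psi$.

For a finite barrier $b\in\{0,L\}$ and $s>0$ define
\[
\Lambda_b(s)=s+\sup_{v\in\Gamma}\ \esssup_{\{v=b\}}\Big(|G(v)|^2+\int_Z\phi_s(J(v,z))\,\nu(\d z)\Big),\qquad\sigma_b(s)=\frac{s}{\Lambda_b(s)}\in[0,1].
\]
The function $\sigma_b$ is nondecreasing, and we set $\sigma_b(0)=\sigma_b(0^+)$. For $y>0$ let
\[
d_0(y)=\max\beta^{-1}(-y),\qquad d_L(y)=L-\min\beta^{-1}(y).
\]
Both decrease to $0$ as $y\to\infty$. The \emph{barrier test} at $b$ is
\begin{equation}\label{eq:B}\tag{B}
\int_1^\infty\sigma_b(d_b(y))\,\d y=\infty .
\end{equation}
If $\Psi'$ is unbounded near $b$, the substitution $y=|\Psi'(r)|$ turns \eqref{eq:B} into \eqref{eq:introtest}. If $\Psi'$ is bounded near $b$, then \eqref{eq:B} means $\sigma_b(0)>0$.

\begin{remark}\label{rem:ex}
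(a) If $G(v)=0$ on $\{v=b\}$ and $\int_Z|J(v,z)|\,\nu(\d z)$ is uniformly bounded there, then $\sigma_b(0)>0$. Every potential then passes the test, including the double obstacle.

(b) If $J=0$ and $G\neq0$ is constant with $|G|\in L^\infty(\OO)$, then $\sigma_b(s)\asymp s$. Hence \eqref{eq:B} holds if and only if $\Psi(b)=\infty$.

(c) For \eqref{eq:FH} the test reads $\int_{0}\d s/\Lambda_b(s)=\infty$. Take $G=0$, $J(v,z)=z(1-v)$ and $\nu(\d z)=z^{-1-\alpha}\d z$ on $(0,1)$, with $0<\alpha<2$. Then $\Lambda_0(s)$ is of order $s$, $s\log(1/s)$ or $s^{2-\alpha}$ for $\alpha<1$, $\alpha=1$ or $\alpha>1$, respectively. So \eqref{eq:B} holds if and only if $\alpha\le1$.
\end{remark}

\subsection{Main results}
\begin{defin}\label{def:sol}
A \emph{solution} of \eqref{eq:main} on $[0,T]$ is a pair $(u,\xi)$ such that:
\begin{enumerate}[(i)]
\item $u$ is adapted, $\Gamma$-valued, c\`adl\`ag in $H$, and $u\in L^2(\Omega;L^\infty(0,T;H)\cap L^2(0,T;V))$;
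\item $\xi\in L^1(\Omega\times(0,T);L^1_\rho)$ is progressively measurable, and $\xi\in\beta(u)$ a.e.;
\item for every $\varphi\in\DD$, almost surely and for all $t\le T$,
\begin{multline*}
(u(t),\varphi)+\int_0^t\!\!\int_\OO\big(\eps\nabla u\cdot\nabla\varphi+(\xi+F(u))\varphi\big)\\
=(u_0,\varphi)+\Big(\int_0^tG(u)\,\d W+\int_{(0,t]}\int_ZJ(u^-,z)\,\d\bar\mu,\ \varphi\Big).
\end{multline*}
\end{enumerate}
\end{defin}
If $\Psi'$ is unbounded near $b$, then $\beta(b)=\emptyset$, so (ii) forces $u\ne b$ a.e.

\begin{thm}\label{thm:wp}
Assume \textup{(A1)--(A4)}, and \eqref{eq:B} at every finite barrier. For every $T>0$ and every $\Gamma$-valued $u_0\in L^2(\Omega,\mathscr F_0;H)$, problem \eqref{eq:main} has a unique solution, and $\Psi(u)\in L^1(\Omega\times Q)$. Any two solutions satisfy
\begin{equation}\label{eq:dep}
\E\sup_{t\le T}\|u_1-u_2\|^2+\E\int_0^T\|u_1-u_2\|_V^2\le C\,\E\|u_1(0)-u_2(0)\|^2 .
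\end{equation}
\end{thm}

We call the noise \emph{local} if $G(v)e_k=g_k(x,v(x))$ and $J(v,z)=j(x,v(x),z)$. We call the coefficients \emph{homogeneous} if, in addition, $F$, $g_k$ and $j$ do not depend on $x$.

\begin{thm}\label{thm:sharp}
Assume \textup{(A1)--(A4)}, with Neumann conditions and homogeneous coefficients. Then \eqref{eq:main} has a solution for every $u_0\in\Gamma$ if and only if \eqref{eq:B} holds at every finite barrier. If \eqref{eq:B} fails at $b$, then for each $T>0$ no constant datum sufficiently close to $b$ admits a solution on $[0,T]$.
\end{thm}

For the Flory--Huggins potential there is a second characterization. It holds for both boundary conditions and for nonlocal noise.

\begin{thm}\label{thm:FH}
Assume \textup{(A1)--(A4)} with $\Psi$ given by \eqref{eq:FH}. Suppose that $\int_Z|J(v,z)|\,\nu(\d z)$ is bounded on $\{v=0\}\cup\{v=1\}$, uniformly in $v\in\Gamma$. The following are equivalent:
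\begin{enumerate}[\upshape(a)]
\item $G(v)=0$ a.e.\ on $\{v=0\}\cup\{v=1\}$, for every $v\in\Gamma$;
\item every $u_0\in\Gamma$ admits a solution with $\Psi'(u)\in L^2(\Omega\times Q)$.
\end{enumerate}
In this case, for every $\Gamma$-valued $\mathscr F_0$-measurable $u_0$ and every $p<\infty$,
\[
\E\int_Q\exp\Big(\frac{|\Psi'(u)|}{4\vartheta}\Big)<\infty,\qquad u\in L^p(\Omega;L^2(0,T;V)).
\]
\end{thm}

\begin{remark}
Suppose that the hypotheses of \cite{DFSZ} hold and that $\Psi'$ is unbounded at the finite barriers. The latter is used in the proof there, and by Theorem~\ref{thm:sharp} it cannot be omitted. By Gronwall's lemma, $\Psi''/(1+\Psi)$ is unbounded near $b$. Testing (A4)(ii) and (A6)(iii) of \cite{DFSZ} on truncations of $v$ then shows that $G(v)$ and $J(v,\cdot)$ vanish on $\{v=b\}$. Hence $\sigma_b\equiv1$. Their bound $r\Psi'(r)\ge-C$ gives $\Psi(c\rho)\in L^1(\OO)$. So Theorem~\ref{thm:wp} applies, and their solution is ours by uniqueness. In our generality we claim only $\xi\in L^1$ and second moments in \eqref{eq:dep}.
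\end{remark}

For the long-time behavior we need one more assumption.
\begin{enumerate}[label=\textbf{(A\arabic*)},start=5]
\item $L=1$, $\Psi\in C^2(0,1)$, and $|\Psi'|,\Psi''\to\infty$ at both barriers. The noise is local, $r\mapsto r+j(x,r,z)$ is nondecreasing, and for all $x,r,r'$
\[
\sum_k|g_k(x,r)-g_k(x,r')|^2+\int_Z|j(x,r,z)-j(x,r',z)|^2\,\nu(\d z)\le\ell_N|r-r'|^2 .
\]
\end{enumerate}
Write $u^v$ for the solution starting from $v\in\Gamma$, and set
\begin{align*}
\NN&=\{x\in\OO:g_1(x,r)=0\text{ for some }r\in(0,1)\},\\
\lambda_1(\NN)&=\inf\{\|\nabla w\|^2:w\in V,\ \|w\|=1,\ w=0\text{ a.e.\ outside }\NN\}\in[0,\infty].
\end{align*}

\begin{thm}\label{thm:mix}
Assume \textup{(A1)--(A5)}, \eqref{eq:B} at both barriers, and one of the following:
\begin{enumerate}
\item[\upshape(W)] $g_1\ge0$ and $\eps\lambda_1(\NN)>\ell_F+\ell_N/2$.
\item[\upshape(J)] The boundary condition is Neumann, $\nu(Z)<\infty$, and $g_k(x,0)=g_k(x,1)=0$ for all $k,x$. There is $Z_0\subset Z$ with $\nu(Z_0)>0$ such that, for each $\delta>0$, $j$ has a positive lower bound on $\OO\times[\delta,1-\delta]\times Z_0$.
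\end{enumerate}
Then there are $C,\alpha>0$ such that
\begin{equation}\label{eq:sync}
\E\|u^v(t)-u^{v'}(t)\|^2\le Ce^{-\alpha t}\qquad\forall\,v,v'\in\Gamma,\ t\ge0 .
\end{equation}
There is a unique invariant measure. The law of $u^v(t)$ converges to it exponentially fast in the $2$-Wasserstein distance, uniformly in $v\in\Gamma$.
\end{thm}

\begin{remark}
If $g_1>0$ on $(0,1)$ for a.e.\ $x$, then $\lambda_1(\NN)=\infty$ and (W) holds for every $\eps>0$. At the other extreme, adding a Brownian motion with $g_1=0$ gives $\NN=\OO$, and (W) becomes a large-diffusion condition as in \cite{DFSZ}. The simulations in \cite{DFSZ} use $j=\frac12r(1-r)\kappa(x;z)$ and $j=\frac12(1-r)\kappa(x;z)$, with a Gaussian kernel $\kappa$. Both satisfy (J), although the second lies outside the well-posedness theory of that paper.

We do not prove that \eqref{eq:B} is necessary for Dirichlet conditions or for $x$-dependent coefficients. Theorem~\ref{thm:mix} does not treat nonlocal noise or $L=\infty$.
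\end{remark}

\section{Proof of Theorem~\ref{thm:wp}}\label{sec:wp}
\subsection{An approximated problem}
Let $\Pi$ be the projection of $\R$ onto $[0,L]$. For $\lambda>0$ let $R_\lambda=(I+\lambda\beta)^{-1}$ and $\beta_\lambda=(I-R_\lambda)/\lambda$, and let $\Psi_\lambda$ be the Moreau envelope of $\Psi$. Recall from \cite{Brezis} that $\beta_\lambda=\Psi_\lambda'$ is Lipschitz, $\beta_\lambda\in\beta\circ R_\lambda$, and $\Psi\circ R_\lambda\le\Psi_\lambda\le\Psi$. The equation
\begin{equation}\label{eq:app}
\d u_\lambda+\big(\eps Au_\lambda+\beta_\lambda(u_\lambda)+F(\Pi u_\lambda)\big)\d t=G(\Pi u_\lambda)\,\d W+\int_ZJ(\Pi u_\lambda^-,z)\,\d\bar\mu,\qquad u_\lambda(0)=u_0,
\end{equation}
has Lipschitz coefficients on $H$. It therefore has a unique adapted solution that is c\`adl\`ag in $H$ and belongs to $L^2(\Omega;L^\infty(0,T;H)\cap L^2(0,T;V))$; see \cite{Gyongy,PZ}. Put $\xi_\lambda=\beta_\lambda(u_\lambda)$. Constants $C$ do not depend on $\lambda$.

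\subsection{Uniform estimates}
\subsubsection*{First estimate}
Take $v_0\in V$ with $\Psi(v_0)\in L^1(\OO)$. Replacing $v_0$ by $v_0\wedge c$, we may assume $v_0\le c$. Fix $\kappa>0$ with $c+2\kappa<L$, and set
\[
v_*=v_0+\kappa\rho,\qquad\psi_*=\Psi(v_0)+\Psi(v_0+2\kappa\rho).
\]
By convexity, $\psi_*\le2\Psi(v_0)+\Psi(c+2\kappa)$, so $\psi_*\in L^1(\OO)$. The subgradient inequality at the two points $v_*\pm\kappa\rho$ gives
\begin{equation}\label{eq:sub}
\Psi_\lambda(u_\lambda)+\kappa\rho|\xi_\lambda|\le\xi_\lambda(u_\lambda-v_*)+\psi_* .
\end{equation}
We apply the It\^o formula to $\|u_\lambda-v_*\|^2$. The Burkholder--Davis--Gundy and Gronwall inequalities yield
\begin{equation}\label{eq:first}
\E\sup_{t\le T}\|u_\lambda\|^2+\E\int_0^T\|u_\lambda\|_V^2+\E\int_Q\big(\xi_\lambda(u_\lambda-v_*)+\psi_*\big)\le C .
\end{equation}
In particular, $\rho\xi_\lambda$ and $\Psi_\lambda(u_\lambda)$ are bounded in $L^1(\Omega\times Q)$.

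\subsubsection*{Second estimate}
We show that $(\rho\xi_\lambda)_\lambda$ is uniformly integrable. The key is the following lemma.

\begin{lem}\label{lem:barrier}
Let $(u,\xi)$ be either $(u_\lambda,\xi_\lambda)$ or a solution of \eqref{eq:main}. If $0<s\le c$, $\sigma_0(s)>0$ and $a\in(-\infty,s]$, then
\[
\E\int_Q\rho|\xi|\,\one_{\{u\le a-s/2\}}\le Cs+\frac{C}{\sigma_0(s)}\,\E\int_Q\rho\,\one_{\{u\le a\}},
\]
with $C$ independent of $\lambda$, $s$ and $a$. If $L<\infty$, the same holds with $L-u$, $L-c$, $\sigma_L$ in place of $u$, $c$, $\sigma_0$.
\end{lem}

\begin{proof}
We first claim that, for every $v\in\Gamma$ and a.e.\ in $\OO$,
\begin{equation}\label{eq:point}
|G(v)|^2+\int_Z\phi_s(J(v,z))\,\d\nu\le4\Lambda_0(s)+4\ell_Nv^2,\qquad\int_ZJ(v,z)_-^2\,\d\nu\le\ell_Nv^2 .
\end{equation}
Indeed, let $E\subset\OO$ be measurable. The function $v^E=v\one_{\OO\setminus E}$ belongs to $\Gamma$ and vanishes on $E$, so $J(v^E,z)\ge0$ on $E$. Also $\|v-v^E\|^2=\int_Ev^2$. Comparing the coefficients at $v$ and $v^E$ by (A4) and \eqref{eq:phi}, we obtain both inequalities integrated over $E$. Since $E$ is arbitrary, \eqref{eq:point} follows.

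Choose $h\in C^2(\R)$ with
\[
h=0\text{ on }[a,\infty),\qquad h'=-1\text{ on }(-\infty,a-s/2],\qquad0\le h''\le4/s .
\]
Then $h\ge0$, $h\le s$ on $[0,\infty)$, and $D_h(r,j)\le2\phi_s(j)/s$. With $v=\Pi u$, we claim that
\begin{equation}\label{eq:corr}
\tfrac12h''(u)|G(v)|^2+\int_ZD_h(u,J(v,z))\,\d\nu\le\frac{C}{\sigma_0(s)}\one_{\{u\le a\}}+2\ell_Ns .
\end{equation}
On $\{u\le a\}$ we have $v\le s$, and \eqref{eq:corr} follows from \eqref{eq:point} and $s^2\le c\Lambda_0(s)$.

On $\{u>a\}$ the left side equals $\int_Zh(u+J)\,\d\nu$. If $a\le0$ this vanishes, because $u+J\ge u\wedge0\ge a$. If $a>0$, then $u\ge v>a$. Since $J\ge-v$, we have $(a-v-J)_+\le(a/v)J_-$, and so
\[
h(u+J)\le h(v+J)\le\frac2s(a-v-J)_+^2\le\frac{2s}{v^2}J_-^2 .
\]
The second inequality in \eqref{eq:point} completes the proof of \eqref{eq:corr}.

Now apply Lemma~\ref{lem:ito}(i) with $\theta(x,r)=\rho(x)h(r)$. Since $h(u)-h(0)\in V$,
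\[
\int_\OO\nabla u\cdot\nabla(\rho h'(u))=\int_\OO\rho h''(u)|\nabla u|^2+\lambda_1\int_\OO\rho\,(h(u)-h(0))\ge-Cs .
\]
Moreover $\int_\OO\rho h(u_0)\le Cs$ and $|F(v)h'(u)|\le C\one_{\{u\le a\}}$. As $\xi\le0$ on $\{u<c\}$, we also have $\xi h'(u)\ge|\xi|\one_{\{u\le a-s/2\}}$. Taking expectations and using \eqref{eq:corr} and $\sigma_0\le1$ gives the assertion.

At $L$ we use $h(L-r)$. This function vanishes at $r=0$, so the Laplacian contributes a nonnegative term. The rest of the argument is unchanged.
\end{proof}

Let $N_\lambda(y)=\E\int_Q\rho\one_{\{\xi_\lambda\le-y\}}$. By the first estimate, $\int_0^\infty N_\lambda(y)\,\d y\le C$. By the definition of $\beta_\lambda$,
\[
\{\xi_\lambda\le-y\}=\{u_\lambda\le d_0(y)-\lambda y\}.
\]
By \eqref{eq:B} and monotonicity, $\sigma_0(d_0(y))>0$ for all $y$. If $y'>y$ and $d_0(y')\le d_0(y)/2$, then
\begin{equation}\label{eq:tail}
\E\int_Q\rho|\xi_\lambda|\one_{\{\xi_\lambda\le-y'\}}\le Cd_0(y)+C\,\frac{N_\lambda(y)}{\sigma_0(d_0(y))}.
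\end{equation}
To see this, apply Lemma~\ref{lem:barrier} with $a=d_0(y)-\lambda y$. Take $s=d_0(y)$ if $d_0(y)>0$, and let $s\downarrow0$ otherwise.

Given $y_1\ge1$, use \eqref{eq:B} to choose $y_2$ with $\int_{y_1}^{y_2}\sigma_0(d_0(y))\,\d y\ge y_1$. Then choose $y'>y_2$ with $d_0(y')\le d_0(y_2)/2$. For each $\lambda$ there is $y\in[y_1,y_2]$ with $N_\lambda(y)\le C\sigma_0(d_0(y))/y_1$. Hence the left side of \eqref{eq:tail} is at most $C(d_0(y_1)+1/y_1)$, uniformly in $\lambda$. This bound tends to $0$ as $y_1\to\infty$, so the negative parts of $\rho\xi_\lambda$ are uniformly integrable.

If $L<\infty$, the positive parts are treated symmetrically. If $L=\infty$, then $\xi_\lambda\ge y$ implies $u_\lambda\ge r_y$, where $r_y\to\infty$ as $y\to\infty$ and $r_y$ does not depend on $\lambda$. For large $y$, \eqref{eq:first} then gives $\E\int_Q\xi_\lambda\one_{\{\xi_\lambda\ge y\}}\le C/(r_y-c-\kappa)$.

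\subsubsection*{Third estimate}
We show that $(u_\lambda)$ is a Cauchy family. Let $w=u_\lambda-u_{\lambda'}$ and $e=\lambda\xi_\lambda-\lambda'\xi_{\lambda'}$, so that $w-e=R_\lambda u_\lambda-R_{\lambda'}u_{\lambda'}$. Let $\theta_n$ be the approximations \eqref{eq:thetan} of $r^2/2$. They satisfy
\[
0\le\partial_r^2\theta_n\le1,\qquad|\partial_r\theta_n|\le C_n\rho,\qquad\theta_n=r^2/2\ \text{ for }|r|\le n\rho .
\]
By monotonicity of $\beta$, $(\xi_\lambda-\xi_{\lambda'})\,\partial_r\theta_n(w-e)\ge0$. Therefore
\[
-(\xi_\lambda-\xi_{\lambda'})\,\partial_r\theta_n(w)\le\rho\big(|\xi_\lambda|+|\xi_{\lambda'}|\big)\min\{|e|/\rho,\,2C_n\}.
\]
Let $I_n$ be the integral of the right side over $\Omega\times Q$. Since $e\to0$ in measure, the second estimate gives $I_n\to0$ as $\lambda,\lambda'\to0$, for each fixed $n$.

Let $\tau_M=T\wedge\inf\{t:\|u_\lambda\|\vee\|u_{\lambda'}\|>M\}$, so that $\P(\tau_M<T)\le C/M^2$. Put
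\[
I_{n,M}=\E\int_0^{\tau_M}\!\!\int_\OO w^2\one_{\{|w|>n\rho\}} .
\]
The Gagliardo--Nirenberg inequality $\|w\|_{L^p}^p\le C\|w\|_V^2\|w\|^{4/d}$, with $p=2+4/d$, shows that $w\one_{\{t<\tau_M\}}$ is bounded in $L^p(\Omega\times Q)$. The measure of $\{|w|>n\rho\}$ tends to $0$ uniformly in $\lambda,\lambda'$. Hence $\sup_{\lambda,\lambda'}I_{n,M}\to0$ as $n\to\infty$.

For every stopping time $\tau\le\tau_M$, Lemma~\ref{lem:ito}(i), Lemma~\ref{lem:lap}, (A3) and (A4) give
\[
\E\int_\OO\theta_n(w(\tau))\le I_n+C\,\E\int_0^\tau\|w\|^2\le I_n+CI_{n,M}+C\,\E\int_0^\tau\!\!\int_\OO\theta_n(w).
\]
Since $\theta_1\le\theta_n$, Gronwall's lemma yields
\[
\sup_{\tau\le\tau_M}\E\int_\OO\theta_1(w(\tau))+\E\int_0^{\tau_M}\|w\|^2\le C(I_n+I_{n,M}),
\]
with $C$ independent of $n$ and $M$. Let $\lambda,\lambda'\to0$ and then $n\to\infty$. The left side tends to $0$ for every $M$.

Taking for $\tau$ the first time at which $\int_\OO\theta_1(w)$ exceeds a given level, we see that $\sup_{t\le\tau_M}\int_\OO\theta_1(w)\to0$ in probability. Moreover, $\|w\|_{L^1_\rho}\le C\int_\OO\theta_1(w)+C(\int_\OO\theta_1(w))^{1/2}$. As $M$ is arbitrary, $(u_\lambda)$ is Cauchy in probability in $L^2(0,T;H)$, and also in $L^1_\rho$ uniformly in time.

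\subsection{Passage to the limit}
Let $u$ be the limit. It is adapted and c\`adl\`ag in $L^1_\rho$, and it inherits the first two bounds in \eqref{eq:first}. Along a subsequence, $\xi_\lambda\rightharpoonup\xi$ in $L^1(\Omega\times(0,T);L^1_\rho)$ by the Dunford--Pettis theorem, and $R_\lambda u_\lambda=u_\lambda-\lambda\xi_\lambda\to u$ a.e. Thus $u(t)\in\Gamma$ for a.e.\ $t$. By right-continuity this holds for all $t$, since $T$ is arbitrary. Fatou's lemma gives $\Psi(u)\in L^1(\Omega\times Q)$.

If $y\in\beta(r)$, then $(\xi_\lambda-y)\arctan(R_\lambda u_\lambda-r)\ge0$. The first factor converges weakly, and the second converges boundedly and a.e. So $(\xi-y)(u-r)\ge0$ a.e. Letting $(r,y)$ range over a countable dense subset of the graph, we get $\xi\in\beta(u)$ by maximality.

By (A3) and (A4), the terms containing $F$, $G$ and $J$ converge in probability. They are also bounded in $L^2(\Omega)$. Hence every term of \eqref{eq:app}, tested against $\varphi\in\DD$, converges weakly in $L^1(\Omega)$, and Definition~\ref{def:sol}(iii) follows.

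Finally, $\xi(u-v_*)\ge\Psi(u)-\psi_*\ge-\psi_*$. So Lemma~\ref{lem:ito}(ii) applies to $u-v_*$, and $u$ is c\`adl\`ag in $H$. The same argument shows that \emph{every} solution satisfies $\Psi(u)\in L^1(Q)$ almost surely.

\subsection{Uniqueness of solutions}
For two solutions let $w=u_1-u_2$. Since $(\xi_1-\xi_2)w\ge0$, Lemma~\ref{lem:ito}(ii) applies to $w$. The term containing $\xi_1-\xi_2$ can be dropped. The remaining terms are estimated by (A3), (A4) and the Burkholder--Davis--Gundy inequality, and Gronwall's lemma gives \eqref{eq:dep}. The equation determines $\xi$ from $u$. \qed

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:FH}}\label{sec:sharp}
\subsection{Necessity of the test}
In view of Theorem~\ref{thm:wp}, we only have to prove the last assertion of Theorem~\ref{thm:sharp}. We treat $b=0$; the case $b=L$ is symmetric. Suppose that \eqref{eq:B} fails, so that $\sigma_0(0)=0$. Let $(u,\xi)$ be a solution with $u_0\equiv x_0$. The constants below do not depend on $x_0$.

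\smallskip\noindent{\sc Step 1.} We show that $u$ is constant in space. Denote spatial means by a bar, and let $w=u-\bar u$. We have $-\xi w\le\Psi(\bar u)-\Psi(u)$ and $\Psi(\bar u)\le\overline{\Psi(u)}\in L^1(0,T)$. Hence Lemma~\ref{lem:ito}(ii) applies to $w$, and $-\int_\OO(\xi-\bar\xi)w\le0$. By homogeneity, $G(\bar u)$ is constant in space, so
\[
\|G(u)-\overline{G(u)}\|_{\mathscr L^2(U,H)}\le\|G(u)-G(\bar u)\|_{\mathscr L^2(U,H)} .
\]
The same applies to $F$ and $J$. Gronwall's lemma gives $w=0$. Thus $X=\bar u\ge0$ solves the scalar equation, with drift $-\bar\xi-F(X)$ and $\bar\xi\in\beta(X)$.

\smallskip\noindent{\sc Step 2.} For $t\le T\wedge1$ put
\[
q(t)=\E\int_0^t\bar\xi_-<\infty,\qquad N(s,t)=\E\int_0^t\one_{\{X\le s\}} .
\]
Let $h(r)=se^{-r/s}$ with $s\le1$. Since $e^{-p}-1+p\ge\frac13(p^2\wedge|p|)$ for all real $p$, the It\^o correction satisfies
\[
\mathcal Ih(r):=\tfrac12h''(r)\sum_kg_k(r)^2+\int_ZD_h(r,j(r,z))\,\d\nu\ge\frac{e^{-r/s}}{3s}\Big(\sum_kg_k(r)^2+\int_Z\phi_s(j(r,z))\,\d\nu\Big).
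\]
By \eqref{eq:phi} and (A4), the last bracket is at least $(\Lambda_0(s)-s)/4-\ell_Nr^2$. As $\sigma_0(0)=0$, there is $s_0>0$ such that $\mathcal Ih(r)\ge1/(C\sigma_0(s))$ for $r\le s\le s_0$. The It\^o formula gives
\[
\E\int_0^t\mathcal Ih(X)=\E h(X_t)-h(x_0)-\E\int_0^te^{-X/s}\big(\bar\xi+F(X)\big)\le x_0+q(t)+Ct .
\]
Therefore
\begin{equation}\label{eq:occ}
N(s,t)\le C\sigma_0(s)\big(x_0+t+q(t)\big),\qquad0\le s\le s_0,
\end{equation}
where the case $s=0$ follows by letting $s\downarrow0$.

\smallskip\noindent{\sc Step 3.} Since $\{\bar\xi\le-y\}\subset\{X\le d_0(y)\}$, for large $y_0$ we have
\[
q(t)\le y_0t+\int_{y_0}^\infty N(d_0(y),t)\,\d y\le y_0t+C\big(x_0+t+q(t)\big)\int_{y_0}^\infty\sigma_0(d_0(y))\,\d y .
\]
Because \eqref{eq:B} fails, we can fix $y_0$ so large that $q(t)$ is absorbed by the left side. Thus $q(t)\le C(x_0+t)$. The scalar equation and Gronwall's lemma then give $\E X_t\le C(x_0+t)$.

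If $x_0\le t$, Markov's inequality and \eqref{eq:occ} yield
\[
t\,(1-Ct/s)\le N(s,t)\le C\sigma_0(s)\,t .
\]
Fix $s$ with $C\sigma_0(s)<1/2$, and then $t$ with $Ct/s<1/2$. This is a contradiction for every $x_0\in[0,t]$. \qed

\subsection{The Flory--Huggins potential}
Assume (a). Then $\sigma_0(0),\sigma_1(0)>0$, and Theorem~\ref{thm:wp} provides a solution. Let $N(s)=\E\int_Q\rho\one_{\{u\le s\}}$. Lemma~\ref{lem:barrier} with $a=s$ gives
\[
|\Psi'(s/2)|\,N(s/2)\le C(s+N(s)).
\]
For small $s$ this implies $N(s/2)\le(s+N(s))/4$, and iteration gives $N(s)\le Cs$. Since $|\{\rho<\sqrt s\}|\le C\sqrt s$, we get $\E\int_Q\one_{\{u\le s\}}\le C\sqrt s$. The same holds for $1-u$. The exponential bound follows from
\[
\exp\big(|\Psi'(u)|/4\vartheta\big)\le u^{-1/4}+(1-u)^{-1/4},
\]
and it implies (b).

Lemma~\ref{lem:ito}(ii) now gives $\eps\int_0^T\|\nabla u\|^2\le C+\int_Q|\Psi'(u)|+|M_T|$. Here $M$ is a martingale with bounded jumps and bounded predictable quadratic variation. All moments of the right side are therefore finite.

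Assume (b). Let $v\in\Gamma$ vanish on an open set $E$, let $0\le\varphi\in C_c^\infty(E)$, and take $u_0=v$. Write
\[
0\le(u(t),\varphi)=\int_0^tb(s)\,\d s+M_t,
\]
where $M$ is the martingale part. By (b), $b\in L^2(\Omega\times(0,T))$, so $\E\int_0^t|b|=o(\sqrt t)$ as $t\to0$. Since the left side is nonnegative and $\E M_t=0$, we get $\E|M_t|\le2\E\int_0^t|b|=o(\sqrt t)$.

By (A4) and the right-continuity of $u$, freezing the coefficients at $v$ changes $M_t$ by $o(\sqrt t)$ in $L^2(\Omega)$. The frozen jump integral is $o(\sqrt t)$ in $L^1(\Omega)$. Indeed, marks in a set of finite measure contribute $O(t)$, and the remaining marks contribute an arbitrarily small multiple of $\sqrt t$. The frozen Wiener integral has first absolute moment $\sqrt{2t/\pi}\,\|G(v)^*\varphi\|_U$. Hence $G(v)^*\varphi=0$ for all such $\varphi$, and $G(v)=0$ a.e.\ on $E$.

For general $v\in\Gamma$, let $K\subset\{v=0\}$ be compact. Apply the above to $v\one_{\OO\setminus E_n}$, where $E_n$ is the $1/n$-neighborhood of $K$ in $\OO$. These functions converge to $v$ in $H$, so $G(v)=0$ a.e.\ on $K$, and hence on $\{v=0\}$. The barrier $1$ is treated in the same way, using $(1-u,\varphi)$. \qed

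\section{Proof of Theorem~\ref{thm:mix}}\label{sec:mix}
\subsection{Preliminaries}
By uniqueness and \eqref{eq:dep}, $P_tf(v)=\E f(u^v(t))$ defines a Feller Markov semigroup on $\Gamma$ in the usual way (cf.\ \cite[Chapter~9]{PZ}).

Let $X$ and $Y$ solve \eqref{eq:app} and put $w=X-Y$. We apply Lemma~\ref{lem:ito}(ii) with $\theta(r)=r_+^2/2$. The map $r\mapsto r+j(x,\Pi r,z)$ is nondecreasing, so the jump correction vanishes on $\{w\le0\}$. Hence, up to a martingale,
\begin{equation}\label{eq:plus}
\tfrac12\,\d\|w_+\|^2+\big[\eps\|\nabla w_+\|^2+(\beta_\lambda(X)-\beta_\lambda(Y),w_+)\big]\d t\le(\ell_F+\ell_N/2)\|w_+\|^2\,\d t .
\end{equation}
By Gronwall's lemma, ordered data give ordered solutions of \eqref{eq:app}. By Section~\ref{sec:wp}, $\Pi u_\lambda(t)\to u(t)$ in $H$ in probability, so the same is true for \eqref{eq:main}.

Let $f_0(v)=\int_\OO v$, and write $\osc f=\sup_\Gamma f-\inf_\Gamma f$. Since $u^0\le u^v\le u^1$,
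\[
\E\|u^v(t)-u^{v'}(t)\|^2\le\E\int_\OO\big(u^1(t)-u^0(t)\big)=\osc P_tf_0 .
\]
It therefore suffices to show that $\osc P_tf_0$ decays exponentially. Indeed, \eqref{eq:sync} and the Markov property show that the laws of $u^v(t)$ are Cauchy in the Wasserstein distance, with exponential rate. Their limit does not depend on $v$, and it is the only invariant measure.

\subsection{Mixing by the Wiener noise}
Assume (W), and fix $\alpha_0>0$ with $K:=\ell_F+\ell_N/2+\alpha_0<\eps\lambda_1(\NN)$.

\begin{lem}\label{lem:absorb}
There is $M>0$ such that, for all small $\lambda$ and all $X,Y\in V$, with $w=(X-Y)_+$,
\[
\eps\|\nabla w\|^2+(\beta_\lambda(X)-\beta_\lambda(Y),w)+M\|w\|\,(g_1(\Pi X),w)\ge K\|w\|^2 .
\]
\end{lem}

\begin{proof}
The set $\mathcal K=\{w\in V:w\ge0,\ \|w\|=1,\ \eps\|\nabla w\|^2\le K\}$ is compact in $H$. None of its elements vanishes outside $\NN$. So there is $a>0$ with $\int_{\OO\setminus\NN}w^2\ge2a$ on $\mathcal K$. Put $K'=K/a$.

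We claim that there is $\delta>0$ such that, for small $\lambda$,
\begin{equation}\label{eq:strong}
\beta_\lambda(r)-\beta_\lambda(r')\ge K'(r-r')\qquad\text{if }r>r'\text{ and }r\notin[\delta,1-\delta].
\end{equation}
Indeed, $\beta_\lambda'=\Psi''(R_\lambda)/(1+\lambda\Psi''(R_\lambda))$. By (A5) there is $\delta_1\in(0,1/2)$ such that $\beta_\lambda'\ge K'$ outside $[\delta_1,1-\delta_1]$ for small $\lambda$. Choose $\delta<\delta_1$ with $\Psi'(1-\delta)-\Psi'(1-\delta_1)>K'$. The same inequality holds for $\beta_\lambda$ when $\lambda$ is small, and \eqref{eq:strong} follows.

Let $E=\{X\notin[\delta,1-\delta]\}$ and $\eta(x)=\min_{[\delta,1-\delta]}g_1(x,\cdot)$. Then $\eta>0$ outside $\NN$. By \eqref{eq:strong}, it suffices to prove
\[
\eps\|\nabla w\|^2+K'\int_Ew^2+M\|w\|\int_{\OO\setminus E}\eta w\ge K\|w\|^2
\]
for every measurable $E$ and every $w\ge0$ in $V$. By homogeneity we may assume $w\in\mathcal K$, and we may also assume $\int_Ew^2<a$.

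The family $\{w^2:w\in\mathcal K\}$ is uniformly integrable. So there is $\kappa>0$, independent of $w$ and $E$, such that the integral of $w^2$ over $(\{\eta<\kappa\}\setminus\NN)\cup\{w>1/\kappa\}$ is at most $a/2$. On the rest of $\OO\setminus(\NN\cup E)$ we have $\eta w\ge\kappa^2w^2$. Hence $\int_{\OO\setminus E}\eta w\ge\kappa^2a/2$, and $M=2K/(\kappa^2a)$ works.
\end{proof}

Fix $v,v'\in\Gamma$ and put $\Delta=\|(v-v')_+\|$. Let $Y$ solve \eqref{eq:app} from $v'$. Let $X$ solve \eqref{eq:app} from $v$, with $\d W$ replaced by $\d W-m(t)e_1\,\d t$, where $m=M\|(X-Y)_+\|$. The additional drift is locally Lipschitz with linear growth in $H$, so $X$ is well defined. This drift adds $m\,(g_1(\Pi X),w_+)$ to the bracket in \eqref{eq:plus}. By Lemma~\ref{lem:absorb},
\[
\E\|(X-Y)_+(t)\|^2\le e^{-2\alpha_0t}\Delta^2,\qquad\frac12\,\E\int_0^\infty m^2\le\mathcal H:=\frac{M^2\Delta^2}{4\alpha_0}.
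\]
Switch the control off when $\int m^2$ reaches $n$. By Girsanov's theorem there is a measure $\P_n$ under which the shifted process is a Wiener process and $\mu$ keeps its compensator. Under $\P_n$, the process $X$ has the law of the uncontrolled solution. The relative entropy of $\P$ with respect to $\P_n$ is at most $\mathcal H$. By the Pinsker and Bretagnolle--Huber inequalities \cite[Section~2.4]{Tsy},
\[
\sup_{E}|\P(E)-\P_n(E)|\le\min\big\{\sqrt{\mathcal H/2},\ 1-\tfrac12e^{-\mathcal H}\big\}\le\min\{C_1\Delta,\ 1-p\},
\]
where $C_1>0$ and $p>0$ do not depend on $v,v',t,n,\lambda$.

For $f:\Gamma\to\R$, let $[f]$ be the least constant such that $f(v)-f(v')\le[f]\,\|(v-v')_+\|$ for all $v,v'\in\Gamma$. If $[f]<\infty$, then $f\circ\Pi$ satisfies the same inequality on $H$. Apply the preceding bounds to $f\circ\Pi$, and let $n\to\infty$ and then $\lambda\to0$. We obtain
\[
P_tf(v)-P_tf(v')\le e^{-\alpha_0t}[f]\,\Delta+\min\{C_1\Delta,\,1-p\}\osc f .
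\]
Consequently,
\[
[P_tf]\le e^{-\alpha_0t}[f]+C_1\osc f,\qquad\osc P_tf\le|\OO|^{1/2}e^{-\alpha_0t}[f]+(1-p)\osc f .
\]
For large $t$, the operator $P_t$ thus contracts $\osc f+\frac{p}{2C_1}[f]$ by the factor $1-p/2$. Since $[f_0]<\infty$ and $t\mapsto\osc P_tf_0$ is nonincreasing, $\osc P_tf_0$ decays exponentially.

\subsection{Mixing by the jumps}
Assume (J). Between the jumps of $\mu$, the solution follows \eqref{eq:main} with $J=0$ and with $F$ replaced by the bounded Lipschitz function $\tilde F=F+\int_Zj\,\d\nu$. Let $\tilde u$ denote the solution of this equation, starting from $v\in\Gamma$.

\begin{lem}\label{lem:sep}
\textup{(a)} There is $\delta\in(0,1/2)$ such that, for all $v\in\Gamma$ and $t\in[\frac12,1]$, each of the events $\{\tilde u(t)\ge\delta\text{ a.e.}\}$ and $\{\tilde u(t)\le1-\delta\text{ a.e.}\}$ has probability at least $1/2$.

\textup{(b)} For $a\in(0,1)$ and $\kappa>0$ there is $\tau>0$ such that $\P(\tilde u(t)\ge a-\kappa\text{ a.e.})\ge1/2$ whenever $v\ge a$ and $t\le\tau$.
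\end{lem}

\begin{proof}
Let $\eta\in(0,1]$ and $y=\log(\tilde u+\eta)$. Apply Lemma~\ref{lem:ito}(i) with $\theta=\varphi(x)\log(r+\eta)$, $\varphi\in\DD$, modified for $r\notin[0,1]$. This gives $\d y+\eps Ay\,\d t=f\,\d t+B\,\d W$, where
\[
Be_k=\frac{g_k(\tilde u)}{\tilde u+\eta},\qquad|B|^2\le\ell_N,\qquad f=\eps|\nabla y|^2-\frac12|B|^2-\frac{\Psi'(\tilde u)+\tilde F(\tilde u)}{\tilde u+\eta}\in L^1(\Omega\times Q).
\]
Let $\zeta(t)=\int_0^tS_{\eps(t-s)}B\,\d W$. We claim that
\begin{equation}\label{eq:conv}
\E\sup_{t\le\tau}\|\zeta(t)\|_{L^\infty}\le C\tau^{1/8},\qquad\tau\le1,
\end{equation}
with $C$ independent of $\eta$ and $v$. By the factorization formula \cite[Chapter~5]{DPZ}, $\zeta(t)$ is a constant multiple of $\int_0^t(t-s)^{-3/4}S_{\eps(t-s)}\chi(s)\,\d s$, where $\chi(s)=\int_0^s(s-r)^{-1/4}S_{\eps(s-r)}B\,\d W(r)$. By Jensen's inequality $|S_tB|^2\le\ell_N$, so $\E|\chi(s,x)|^p\le C_p$. Now \eqref{eq:conv} follows from H\"older's inequality and $\|S_t\|_{L^p\to L^\infty}\le Ct^{-d/2p}$, with $p$ large.

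We shall use the following comparison. Let $k=k(t)$ be $C^1$, with $k(0)\le y(0)$ and $f\ge k'$ a.e.\ on $\{y-\zeta<k\}$. Then $y-\zeta\ge k$. This is Lemma~\ref{lem:ito}(ii), applied pathwise to $k-y+\zeta$ with $\theta(r)=r_+^2/2$.

(a) By \eqref{eq:conv}, choose $R$ such that $\sup_{t\le1}\|\zeta\|_{L^\infty}\le R$ with probability at least $1/2$, and work on this event. Choose $\delta_0>0$ with $-\Psi'-\tilde F\ge1$ on $(0,\delta_0]$. Then choose $\gamma\in(0,1)$ with $2\gamma e^R\le\delta_0$ and $(1+\ell_N)\gamma\le e^{-R}$. Put
\[
\eta=\gamma e^{-R}/4,\qquad k(t)=\log(\eta+\gamma t).
\]
Where $y-\zeta<k$, we have $\tilde u+\eta\le e^{k+R}\le\delta_0$. Hence
\[
f\ge e^{-k-R}-\ell_N/2\ge\gamma e^{-k}=k'
\]
there. The comparison gives $\tilde u(t)+\eta\ge e^{-R}\gamma t\ge2\eta$ for $t\ge1/2$. The same argument applies to $1-\tilde u$.

(b) Take $\eta=1$, and $R>0$ so small that $(1+a)e^R-1\le(1+a)/2$ and $(1+a)e^{-2R}\ge1+a-\kappa$. On $\{\tilde u\le(1+a)/2\}$ we have $f\ge-K_a$ for a constant $K_a>0$. Choose $\tau\le R/K_a$ such that $\sup_{t\le\tau}\|\zeta\|_{L^\infty}\le R$ with probability at least $1/2$. On this event the comparison applies with $k(t)=\log(1+a)-K_at$. It gives $1+\tilde u(t)\ge(1+a)e^{-2R}$.
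\end{proof}

Take $\delta$ from Lemma~\ref{lem:sep}(a). Choose $\kappa\in(0,\delta/4]$ with $j\ge2\kappa$ on $\OO\times[\delta/2,1-\delta/2]\times Z_0$. Put $a_n=\delta+n\kappa$, and let $N$ be the first index with $a_N-\kappa\ge1-\delta$. Then $a_N\le1-\delta/2$. Choose $\tau\le1/2$ as in Lemma~\ref{lem:sep}(b), simultaneously for $a_1,\dots,a_N$.

With positive probability, $\mu$ has no jump in $(0,1-\tau]$ and exactly $N$ jumps in $(1-\tau,1]$, all with marks in $Z_0$. Condition on such a realization of $\mu$; recall that $\mu$ is independent of $W$. Just before the first jump, $u^0\ge a_0$ with probability at least $1/2$. By monotonicity of $r+j$, each jump raises the lower bound $a_n-\kappa$ to $a_{n+1}$. On each subsequent interval without jumps, the bound drops by at most $\kappa$ with conditional probability at least $1/2$. Hence $u^0(1)\ge1-\delta$ with positive probability.

On the other hand, if no jump occurs in $(0,1]$, then $u^1(1)\le1-\delta$ with probability at least $1/2$. Let $p>0$ be a lower bound for the probabilities of $\{u^0(1)\ge1-\delta\}$ and $\{u^1(1)\le1-\delta\}$. For bounded increasing $f$, the function $P_1f$ is increasing, and
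\[
P_1f(1)\le(1-p)f(1)+pf(1-\delta),\qquad P_1f(0)\ge(1-p)f(0)+pf(1-\delta).
\]
Thus $\osc P_1f\le(1-p)\osc f$. Iterating from $f=f_0$ completes the proof. \qed

\appendix
\section{An It\^o formula with integrable drift}\label{app}
We use the familiar method of mollification in space; see \cite{MS1} for related formulas. Let $w$ be an adapted process that is c\`adl\`ag in $L^1_\rho$ and satisfies $\E\sup_t\|w\|^2+\E\int_0^T\|w\|_V^2<\infty$. Suppose that, when tested against $\DD$,
\[
\d w=(f+g)\,\d t+B\,\d W+\int_ZK\,\d\bar\mu .
\]
Here $f\in L^1(\Omega\times(0,T);L^1_\rho)$, $g\in L^2(\Omega\times(0,T);V^*)$ and $B\in L^2(\Omega\times(0,T);\mathscr L^2(U,H))$ are progressively measurable, and $K\in L^2(\Omega\times(0,T)\times Z;H)$ is predictable. For $\theta=\theta(x,r)$, consider the identity
\begin{multline}\label{eq:ito}
\int_\OO\theta(w(t))=\int_\OO\theta(w(0))+\int_0^t\Big[\int_\OO f\,\partial_r\theta(w)+\langle g,\partial_r\theta(w)\rangle+\frac12\int_\OO\partial_r^2\theta(w)|B|^2\Big]\\
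+\int_0^t(\partial_r\theta(w),B\,\d W)+\int_{(0,t]}\int_Z(\partial_r\theta(w^-),K)\,\d\bar\mu+\int_{(0,t]}\int_Z\int_\OO D_\theta(w^-,K)\,\d x\,\d\mu .
\end{multline}

\begin{lem}\label{lem:ito}
Almost surely, \eqref{eq:ito} holds for all $t\le T$ in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item $\theta$ is $C^2$ in $r$, $\theta(\cdot,0)\in L^1(\OO)$, $\partial_r\theta$ is Lipschitz on $\OO\times\R$, and $|\partial_r\theta|\le C\rho$.
\item $\theta(r)=r^2/2$, or $\theta(r)=r_+^2/2$ with $\theta''=\one_{(0,\infty)}$, and $(f\theta'(w))_+\in L^1(Q)$ almost surely.
\end{enumerate}
In case \textup{(ii)}, $f\theta'(w)\in L^1(Q)$ almost surely. If moreover $\theta(r)=r^2/2$, then $w$ is c\`adl\`ag in $H$.
\end{lem}

\begin{proof}
(i) For $\delta>0$, the heat kernel of $S_\delta$ belongs to $\DD$ in each variable. So $S_\delta w(t,x)$ is a real semimartingale for each $x$. Apply the scalar It\^o formula and integrate over $\OO$. This gives \eqref{eq:ito} for $S_\delta w$, with data $S_\delta f$, $S_\delta g$, $S_\delta B$ and $S_\delta K$.

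As $\delta\to0$, we have $S_\delta\to I$ strongly in $L^1_\rho$, $H$, $V$ and $V^*$. The functional $\int_\OO\theta(\cdot)$ is Lipschitz on $L^1_\rho$. The functions $\partial_r\theta(S_\delta w)/\rho$ and $\partial_r^2\theta(S_\delta w)$ are bounded and converge in measure. The functions $\partial_r\theta(S_\delta w)$ are bounded in $L^2(\Omega\times(0,T);V)$, so they converge weakly there. Finally, $|D_\theta(r,k)|\le Ck^2$. Hence every term passes to the limit for fixed $t$. Both sides are c\`adl\`ag, so the identity holds for all $t$.

(ii) Choose $\Theta_n\in C^2(\R)$ with $\Theta_n(0)=\Theta_n'(0)=0$, $\Theta_n''$ compactly supported, and $0\le\Theta_n''\uparrow\theta''$. For $\theta(r)=r^2/2$, take $\Theta_n$ even with $\Theta_n''=1$ on $[-n,n]$. The functions
\begin{equation}\label{eq:thetan}
\theta_n(x,r)=\rho(x)^2\,\Theta_n\big(r/\rho(x)\big)
\end{equation}
satisfy the conditions of (i). Also, $\partial_r\theta_n(w)$ has the sign of $w$, and $|\partial_r\theta_n(w)|\uparrow|\theta'(w)|$. With $q=w/\rho$,
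\[
\nabla\big(\partial_r\theta_n(w)\big)=\Theta_n''(q)\nabla w+\big(\Theta_n'(q)-q\Theta_n''(q)\big)\nabla\rho .
\]
The last coefficient tends to $0$ and is bounded by $|q|$. By Hardy's inequality, $\|q\nabla\rho\|\le C\|w\|_V$. So $\partial_r\theta_n(w)\to\theta'(w)$ in $L^2(\Omega\times(0,T);V)$. Moreover, $D_{\theta_n}\uparrow D_\theta\le k^2/2$.

Along a subsequence, all terms on the right side of \eqref{eq:ito}, except the one containing $f$, therefore converge almost surely and uniformly in $t$. The left side is nonnegative and $(f\theta'(w))_+$ is integrable. By monotone convergence, $(f\theta'(w))_-$ is integrable too. Hence the term containing $f$ also converges uniformly, and \eqref{eq:ito} follows.

For $\theta(r)=r^2/2$ we have shown that $\int_\OO(w(t)^2/2-\theta_n(w(t)))\to0$ uniformly in $t$. Each $\theta_n$ has linear growth, so $\{w(t)^2:t\le T\}$ is uniformly integrable. One-sided limits of $w$ in $L^1_\rho$ are therefore limits in $H$.
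\end{proof}

\begin{lem}\label{lem:lap}
The functions \eqref{eq:thetan} satisfy $\int_\OO\nabla w\cdot\nabla(\partial_r\theta_n(w))\ge0$ for every $w\in V$.
\end{lem}

\begin{proof}
With $q=w/\rho$, the integrand equals $\rho^2\Theta_n''(q)|\nabla q|^2+\nabla\rho\cdot\nabla(w\Theta_n'(q))$. Since $\Theta_n''$ has compact support, $w\Theta_n'(q)\in V$. The integral of the second term is thus $\lambda_1\int_\OO\rho\,w\,\Theta_n'(q)\ge0$.
\end{proof}

\end{document}
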